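\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\newcommand{\br}[3][\lambda]{[{#2}\,{}_{#1}\,{#3}]}
\newcommand{\pb}[2]{\{{#1}\,{}_{\lambda}\,{#2}\}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\LL}{\mathbb L}
\newcommand{\Od}{\mathrm{Od}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fj}{\mathfrak j}
\newcommand{\fp}{\mathfrak p}
\newcommand{\su}{\mathfrak{su}}

\title{Localized chiral de Rham complex and Odake algebras\\ for arbitrary $SU(n)$-structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

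\begin{document}
\maketitle

\begin{abstract}
\noindent The chiral de Rham complex of a Calabi--Yau threefold contains two commuting Odake algebras. We show that the Calabi--Yau condition can be dropped once the complex is localized at the left and right energy densities and completed in $\hbar$. Every $SU(n)$-structure with $n\ge2$, whatever its torsion, then gives two commuting Odake algebras, to all orders in $\hbar$. This applies to every Riemannian spin six-manifold. The generators can be chosen to be the known polynomial ones near any closed subset of the Calabi--Yau locus. In the presence of torsion they cannot be polynomial.
\end{abstract}

\section{Introduction}

Malikov, Schechtman and Vaintrob \cite{MSV} attached to each manifold $M$ a sheaf of vertex algebras, the chiral de Rham complex (CDR). Geometric structures on $M$ give rise to superconformal subalgebras. An oriented Riemannian manifold has an $N=1$ structure \cite{BHS}, and a Calabi--Yau manifold has two commuting $N=2$ structures \cite{H1}. For threefolds, Ekstrand, Heluani, K\"all\'en and Zabzine \cite[Theorem 7.1]{EHKZ} enlarged these to two commuting copies of Odake's algebra \cite{Od}.

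Related theorems are known for generalized Calabi--Yau metrics \cite{HZ}, for holonomy $G_2$ \cite{RD}, for solutions of the Hull--Strominger system \cite{ADG}, and for certain $G_2$-structures with torsion on Lie groups \cite{DGG}. See \cite{H2} for a survey. In each of these results the geometry satisfies a system of differential equations. Constructing the algebras on a given manifold therefore begins with an existence problem, which in the Calabi--Yau case is settled by Yau's theorem.

In this article we remove the differential equations, at the price of enlarging CDR. The bosonic sections of CDR are polynomials in the left and right velocities $v_\pm$ of a loop and in their derivatives. We allow smooth dependence on $v_\pm$ where both are nonzero, and formal power series in $\hbar$. Our main result, Theorem \ref{main}, says that the enlarged sheaf contains two commuting Odake algebras for \emph{every} $SU(n)$-structure. Their currents and spectral flow fields are the polynomial sections determined by the structure. Their stress tensors add up to that of CDR and have the leading terms $\pm|v_\pm|^2$ of the given metric. The theorem has a relative form: where the structure is Calabi--Yau, the generators of \cite{H1,EHKZ}, which we take as input, can be kept unchanged.

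Three earlier ideas enter the proof. The localization is a smooth version of the $\hbar$-adic microlocalization of Arakawa, Kuwabara and Malikov \cite{AKM}. The use of inverse powers of the velocities to cancel conformal anomalies goes back to the effective strings of Polchinski and Strominger \cite{PS}. The realization of the $N=2$ algebra by a BRST current and an antighost is due to Gato-Rivera and Semikhatov \cite{GS}, see also \cite{BLNW}. The main new step is a vanishing theorem in the cohomology of conformal algebras \cite{BKV}, which removes the obstructions at every order without computing them.

Section \ref{s:alg} reduces the Odake relations to those of a system of ghosts. Section \ref{s:cdr} defines the localized complex, and Section \ref{s:ghost} constructs the ghosts in it. The main theorem is proved in Section \ref{s:sym}, and its limits are discussed in Section \ref{s:disc}.

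\section{Algebraic preliminaries}\label{s:alg}

We use ordinary vertex superalgebras and $\lambda$-brackets \cite{Kac}. Products are normally ordered and nested from the right, and $n\geq2$ throughout. An \emph{$\hbar$-adic vertex algebra} is a complete, separated, torsion-free $\mathbb C[[\hbar]]$-module with products making its quotient by each $\hbar^N$ a vertex algebra. The class $\sigma(u)$ of $u$ modulo $\hbar$ is its \emph{symbol}. We will use the fact that free fermions split off: a vertex algebra containing a free fermion algebra $F$ is the tensor product of $F$ and its commutant, and its modules decompose accordingly \cite{GoS}.

\subsection{The Odake algebra}

An \emph{$N=2$ system} $(J,L,G,\bar G)$ consists of a Virasoro element $L$ of central charge $3n$ and primary elements $J$ (even) and $G,\bar G$ (odd) of weights $1,\frac32,\frac32$, with
\begin{equation}\label{n2}
\begin{gathered}
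\br JJ=n\lambda,\quad \br JG=G,\quad \br J{\bar G}=-\bar G,\quad \br GG=\br{\bar G}{\bar G}=0,\\
\br G{\bar G}=L+\tfrac12\partial J+\lambda J+\tfrac n2\lambda^2 .
\end{gathered}
\end{equation}
Eigenvalues of $J_0=J_{(0)}$ are called \emph{charges}. For free fermions with $\br{\psi^\alpha}{\bar\psi_\beta}=\delta^\alpha_\beta$, $1\le\alpha,\beta\le n$, the elements
\begin{equation}\label{lattice}
J=\psi^\alpha\bar\psi_\alpha,\qquad X=\psi^1\cdots\psi^n,\qquad \bar X=\bar\psi_n\cdots\bar\psi_1
\end{equation}
generate the lattice algebra $V_{\sqrt n\mathbb Z}$.

\begin{defn}
An \emph{Odake system} is an $N=2$ system together with elements $X,\bar X$ such that $J,X,\bar X$ are the images of \eqref{lattice} under a homomorphism from $V_{\sqrt n\mathbb Z}$.
\end{defn}

The free bosons and fermions of $\mathbb C^n$ carry such a system, and the algebra it generates is the \emph{Odake algebra} $\Od_n$ \cite{Od}. For $n=2$ it is the small $N=4$ algebra of central charge $6$. For $n=3$ it is the algebra studied in \cite{EHKZ}.

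\begin{lem}\label{odake}
Every Odake system generates a copy of $\Od_n$, which is simple. An element commuting with $J$ commutes with $X$ and $\bar X$.
\end{lem}

\begin{proof}
On a module over the lattice algebra,
\[
X(z)=E^-(z)E^+(z)\,\mathsf U z^{J_0},\qquad E^\pm(z)=\exp\Bigl(-\sum_{\pm k>0}J_{(k)}z^{-k}/k\Bigr),
\]
where $\mathsf U$ is invertible, raises the charge by $n$, and commutes with $J_{(k)}$ for $k\ne0$. The field $\bar X(z)$ is given by the inverse factors. Suppose $\br Ju=mu$. After moving $E^\pm$ and $z^{J_0}$ past $u(w)$, locality of $X$ and $u$ becomes
\[
\mathsf U\,u(w)\,\mathsf U^{-1}=\pm w^{-m}u(w).
\]
For $m=0$ this says that $u$ commutes with $X$ and $\bar X$. For $u=G,\bar G$ it says that conjugation by $\mathsf U$ is the spectral flow. In an $\hbar$-adic algebra we argue modulo each power of $\hbar$, and the formula then gives exact locality of the generators.

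The generated algebra is therefore $\sum_{k\in\mathbb Z}\mathsf U^k\cN$, where $\cN$ is the $N=2$ subalgebra. The universal $N=2$ vertex algebra is simple when its central charge exceeds $3$ \cite{GK}, so each $\mathsf U^k\cN$ is an irreducible $\cN$-module. The vector $\mathsf U^k1$ has charge $kn$ and weight $k^2n/2$, while vectors of charge $m$ in $\cN$ have weight at least $m^2/2+|m|$. Thus $\mathsf U^k\cN\not\cong\cN$ for $k\neq0$, and by spectral flow the summands are pairwise non-isomorphic. A nonzero ideal contains one of them and is stable under $\mathsf U^{\pm1}$, so it contains $1$.

Hence every Odake system generates a simple algebra. Apply this to the diagonal system in the product of the given algebra with $\Od_n$. Both projections are then isomorphisms.
\end{proof}

\subsection{Ghost systems}

\begin{defn}
A \emph{ghost system} $(J,L,b,c)$ consists of $J$ and $L$ with the same brackets as above, and odd elements $b,c$ with
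\begin{equation}\label{ghost}
\begin{gathered}
\br Lb=(\partial+\tfrac32\lambda)b,\quad \br Lc=(\partial-\tfrac12\lambda)c,\quad \br Jb=-b,\quad\br Jc=c,\\
\br bc=1,\qquad \br bb=\br cc=0 .
\end{gathered}
\end{equation}
\end{defn}

The elements $I=J-cb$ and $T=L+\frac12\partial J+2b\,\partial c+(\partial b)c$ commute with $b$ and $c$, and $\br II=(n-1)\lambda$. Put
\begin{equation}\label{Q}
Q=cT+b\,c\,\partial c-\partial(cI)+\tfrac n2\partial^2c .
\end{equation}
The next lemma is the realization of \cite{GS,BLNW}. We give a proof because its argument is needed again.

\begin{lem}\label{grs}
$(J,L,Q,b)$ is an $N=2$ system.
\end{lem}

\begin{proof}
The four terms of \eqref{Q} contribute to $\br Qb$, respectively,
\[
T,\qquad \lambda\,cb-2b\,\partial c-(\partial b)c,\qquad \lambda I,\qquad \tfrac n2\lambda^2 .
\]
Their sum is the last relation in \eqref{n2}.

The ghost system generates the tensor product of the $bc$ system with the algebra generated by $T$ and $I$, and the second factor has charge zero. So an element of positive charge commuting with $b$ vanishes. By the Jacobi identity, the coefficients of $\br JQ-Q$ and of $\br LQ-(\partial+\frac32\lambda)Q$ commute with $b$. Indeed, every other bracket in these two Jacobi identities is already that of the $N=2$ algebra. The coefficients have charge one, so they vanish. The same argument now applies to $\br QQ$, which has charge two.
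\end{proof}

The construction can be reversed when the stress tensor is invertible.

\begin{lem}\label{converse}
Let $\cA$ be an $\hbar$-adic vertex algebra and $(J,L,G,\bar G)$ an $N=2$ system in $\cA[\hbar^{-1/2}]$. Suppose that $J$, $\hat\ell=\hbar L$, $q=\hbar^{1/2}G$ and $b=\hbar^{1/2}\bar G$ lie in $\cA$, and that $\sigma(\hat\ell)$ is central and invertible. Then there is $c\in\cA$ with symbol $\sigma(q)/\sigma(\hat\ell)$ such that $(J,L,b,c)$ is a ghost system and $q=\hbar Q$. It commutes with everything that commutes with the $N=2$ system.
\end{lem}

\begin{proof}
The operator $P=\hat\ell_{(-1)}$ is invertible on $\cA$. Consider words in $P^{-1}$, the modes of $J,b,q,\hat\ell$, and the $L_{(j)}$ with $j\ge0$. Let $\cB$ consist of the series $\sum\hbar^ku_k$ in which each $u_k$ is a linear combination of words applied to $1$.

Commuting through the words shows that the generators act on $\cB$ as $\hbar$-adic fields. If $u$ acts in this way, so does $u'=P^{-1}u$. To see this, use
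\[
u(z)=\hat\ell_+(z)u'(z)+u'(z)\hat\ell_-(z).
\]
The regular part $\hat\ell_+(z)$ is invertible and the singular part $\hat\ell_-(z)$ is divisible by $\hbar$ on $\cB$, so $u'(z)$ is determined recursively. Thus $\cB$ is an $\hbar$-adic subalgebra.

In $\cB/\hbar\cB$ the element $\hat\ell$ is central and invertible, and $b$ and $c'=P^{-1}q$ form a $bc$ system. This quotient is the tensor product of that system with the algebra generated by $J-c'b$ and $\hat\ell^{\pm1}$, which has charge zero. Looking at the lowest power of $\hbar$, we conclude that an element of $\cB$ of positive charge commuting with $b$ vanishes.

We solve $\br bc=1$ by successive approximation, starting from $c'$. Suppose $b_{(j)}c-\delta_{j0}=\hbar^Ne_j$. Then $b_{(i)}e_j+b_{(j)}e_i=0$. Modulo $\hbar$ the $b_{(j)}$ are the partial derivatives in the creation modes of $c'$. The Poincar\'e lemma gives $t$ of charge one with $b_{(j)}t\equiv e_j$, and we replace $c$ by $c-\hbar^Nt$.

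For the limit $c$, the Jacobi identity shows that $\br cc$, $\br Jc-c$ and $\br Lc-(\partial-\frac12\lambda)c$ commute with $b$. They have positive charge and therefore vanish. So does $q-\hbar Q$, which commutes with $b$ by Lemma \ref{grs}. Finally, the modes of an element commuting with the $N=2$ system commute with all the words.
\end{proof}

\section{The localized chiral de Rham complex}\label{s:cdr}

Let $M$ have dimension $2n$ and an $SU(n)$-structure with metric $g$. The index $s\in\{+,-\}$ labels the two sectors and is never summed implicitly.

\subsection{Definition}

In a chart, CDR is generated by smooth functions of the $x^i$, even fields $p_i$, and odd fields $\theta^i,\bar\theta_i$, with
\[
\br{p_i}{x^j}=\hbar\delta_i^j,\qquad \br{\bar\theta_i}{\theta^j}=\delta_i^j .
\]
In the notation of \cite{EHKZ} these fields are $\phi^i$, $DS_i$, $\hbar^{-1/2}D\phi^i$ and $\hbar^{-1/2}S_i$. With this scaling the fermions stay quantum at $\hbar=0$, and $p$ transforms as a covector modulo $\hbar$. The velocities and energy densities are
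\[
v_\pm=\tfrac12(\partial x\pm g^{-1}p),\qquad \ell_\pm=\pm g(v_\pm,v_\pm).
\]
Let $Z\to M$ be the bundle of pairs $(v_+,v_-)$ of nonzero tangent vectors. Over a chart $U$ set
\[
\cO(U)=C^\infty(Z|_U)\bigl[\partial^kv_\pm^i:k\ge1\bigr],\qquad \cA(U)=\bigl(\cO(U)\otimes F\bigr)[[\hbar]],
\]
where $F$ is the algebra of $\theta,\bar\theta$. We filter by \emph{degree}, giving degree $0$ to functions on $Z$, degree $k$ to $\partial^kv_\pm$, and degree $k+\frac12$ to the $k$-th derivative of a fermion.

The bosonic products are defined by Wick's formula. Writing $x^{i(k)}=\partial^kx^i$ and $p_i^{(k)}=\partial^kp_i$, the series $Y(f,z)h$ is the product of the two tensor factors of
\[
(e^{z\partial}\otimes1)\exp\Bigl(\hbar\sum_{k,l\ge0}\frac{(-1)^k(k+l)!}{z^{k+l+1}}\Bigl(\frac{\partial}{\partial p_i^{(k)}}\otimes\frac{\partial}{\partial x^{i(l)}}-\frac{\partial}{\partial x^{i(k)}}\otimes\frac{\partial}{\partial p_i^{(l)}}\Bigr)\Bigr)(f\otimes h).
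\]
Modulo $\hbar^N$ and in bounded degree, each vertex algebra axiom is an identity between polydifferential operators. It holds for polynomials in $v_\pm$, and hence for all smooth functions.

The transition maps $\Phi$ of CDR extend in the same way. If $y$ is a function of $x$ or a jet variable, multiplication by $y$ is a creation mode modulo $\hbar$. So $\Phi(yf)=(y'+\hbar D_y)\Phi(f)$, where $y'$ is the classical transform of $y$ and $D_y$ is a series of differential operators. By induction, each $\hbar$-coefficient of $\Phi$ is a differential operator composed with the classical change of variables. It extends to smooth functions, and the extension still respects the products and the cocycle condition.

These formulas are universal, so at each order in $\hbar$ they raise the degree by an amount independent of the chart. For any open $U\subset M$, let $\cA(U)$ be the glued sections whose degree is bounded at each order in $\hbar$. This $\hbar$-adic vertex algebra is the \emph{localized chiral de Rham complex}. The usual CDR embeds in $\cA[\hbar^{-1/2}]$, and its sections are polynomial in $v_\pm$.

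The quotient $\cA_0=\cA/\hbar\cA$ is locally $\cO\otimes F$. Its center $\cO$ is the commutant of the fermions. Its elements of degree at most $k$ are the sections of a vector bundle of finite rank over $Z$.

\subsection{Some global sections}

The vector-valued fermions
\[
\psi_+=\tfrac1{\sqrt2}(g^{-1}\bar\theta+\theta),\qquad \psi_-=\tfrac{-i}{\sqrt2}(g^{-1}\bar\theta-\theta)
\]
satisfy $\br{\psi_s^i}{\psi_{s'}^j}=\delta_{ss'}g^{ij}$. In a local $SU(n)$-frame their components $\psi_s^\alpha,\bar\psi_{s\alpha}$ are two commuting sets of free fermions. Define $J_s,X_s,\bar X_s$ by \eqref{lattice}. A change of frame $u$ multiplies $X_s$ and $\bar X_s$ by $(\det u)^{\pm1}$ and adds a multiple of $\partial\log\det u$ to $J_s$. Since $\det u=1$, these sections are global.

Using charts and a partition of unity on $M$, any section of $\cA_0$ with given charges lifts to a section of $\cA$ with the same charges. If it vanishes over an open subset of $M$, the lift can be chosen to vanish there too. All lifts below are chosen in this way.

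Let $\LL$ be the Virasoro element of the $N=1$ structure of \cite{BHS}. It has central charge $6n$, its zero mode is $\partial$, and $\sigma(\hbar\LL)=p_i\partial x^i=\ell_++\ell_-$. The fermions are primary of weight $\frac12$, so $J_s$ is primary of weight $1$.

The bracket $\hbar^{-1}\br{\cdot}{\cdot}$ induces the canonical Poisson bracket on $\cO$. If $\Gamma$ denotes the Christoffel symbols, then
\begin{equation}\label{wave}
\pb{\ell_s}{x}=v_s,\qquad \pb{\ell_{-s}}{v_s}=-\Gamma(v_{-s},v_s).
\end{equation}
The first formula is immediate. The difference of the two sides of the second is a tensor involving only first derivatives of $g$, and it vanishes at the center of normal coordinates. It follows that $\pb{\ell_-}{\ell_+}=0$. Since $\ell_++\ell_-$ acts on $v_s$ by $\partial+\lambda$, the $\ell_s$ are commuting classical Virasoro elements. Write $\partial_s$ for their zero modes. A function $f$ on $Z$, homogeneous of degree $d$ in $v_s$, satisfies
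\begin{equation}\label{weight}
\pb{\ell_s}f=(\partial_s+d\lambda)f .
\end{equation}

Finally, let $v^\alpha,\bar v_\alpha$ be the frame components of a vector, so that $g(v,v)=2v^\alpha\bar v_\alpha$. With $\kappa_+=1$ and $\kappa_-=i$, define global sections of $\cA_0$ by
\[
q^0_s=\sqrt2\,\kappa_s\,\bar v_{s\alpha}\psi_s^\alpha,\qquad b^0_s=\sqrt2\,\kappa_s\,v_s^\alpha\bar\psi_{s\alpha},\qquad c_s^0=q_s^0/\ell_s .
\]
Then $(b_s^0,c_s^0)$ are two commuting $bc$ systems in $\cA_0$.

\section{Constructing ghost systems}\label{s:ghost}

\subsection{The first approximation}

In a local frame write the Levi-Civita connection form as $\varpi=A+\tau$, with $A$ valued in $\su(n)$ and $\tau$ in its orthogonal complement. The tensor $\tau$ is the intrinsic torsion. It vanishes exactly where the structure is Calabi--Yau.

The group $SU(n)$ is transitive on the unit sphere, so $\su(n)v=v^\perp$ for $v\neq0$. Let $\xi_s\in\su(n)$ be the element of least norm with $\xi_sv_s=\tau(v_{-s})v_s$, and put
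\[
a_s=-A(v_{-s})-\xi_s .
\]
This is a smooth $\su(n)$-valued function on $Z$, linear in $v_{-s}$ and of degree zero in $v_s$. By \eqref{wave}, in frame components,
\begin{equation}\label{av}
\pb{\ell_{-s}}{v_s}=-\varpi(v_{-s})v_s=a_sv_s .
\end{equation}
We ask that the fermions evolve by the same rule:
\begin{equation}\label{star}
\sigma\br{L_{-s}}{\psi_s}=a_s\psi_s\qquad(s=\pm).
\end{equation}
This condition is independent of the frame, because $A$ is a connection and $\xi_s$ is a tensor.

\begin{defn}
A \emph{candidate} is a family $L_s\in\hbar^{-1}\cA$, $b_s,c_s\in\cA$ with the charges of two commuting ghost systems, which satisfies \eqref{star} and
\[
L_++L_-=\LL,\qquad \sigma(\hbar L_s)=\ell_s,\qquad \sigma(b_s)=b_s^0,\qquad \sigma(c_s)=c_s^0 .
\]
Its \emph{defect} $\Theta$ is the difference between the two sides of the relations stating that $(J_s,L_s,b_s,c_s)$ are two commuting ghost systems. It is \emph{exact} if $\Theta=0$.
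\end{defn}

\begin{lem}\label{first}
Let $U,W\subset M$ be open, possibly empty, with $\overline W\subset U$. Any candidate over $U$ agrees over $W$ with a candidate over $M$. The defect of a candidate takes values in $\cA$. Its symbol vanishes except on the pairs $(L_s,L_{s'})$, where it takes values in $\cO$.
\end{lem}

\begin{proof}
In a local frame, the splitting of free fermions gives a lift $\hat\ell_+$ of $\ell_+$ commuting with all frame components of $\psi_\pm$. Let $S_+$ be the Virasoro element of the fermions $\psi_+$. Let $j_s(a)$ be a bilinear in $\psi_s$ that acts on $\psi_s$ by the matrix $a$ modulo $\hbar$. Then
\[
L_+=\hbar^{-1}\hat\ell_++S_+-j_+(a_+)+j_-(a_-),\qquad L_-=\LL-L_+
\]
satisfy \eqref{star}. Two local choices of $L_+$ differ by an element of $\cA$ whose symbol lies in $\cO$, and adding such an element preserves \eqref{star}. We can therefore patch order by order in $\hbar$, using a partition of unity whose member supported in $U$ equals one near $\overline W$. The lifts $b_s,c_s$ are patched in the same way.

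Now work modulo $\hbar$. By \eqref{av} and \eqref{star}, $L_{-s}$ acts on $v_s$ and $\psi_s$ by the same element of $\su(n)$. So it kills $b_s^0$ and $c_s^0$. It kills $J_s$ because $a_s$ is traceless. Hence $L_s$ acts on these three elements as $\LL$ does, and they are $\LL$-primary of weights $\frac32,-\frac12,1$. The brackets among $J_s,b_s^0,c_s^0$ are immediate.

For the pairs $(L_s,L_{s'})$, the term of order $\hbar^{-1}$ vanishes because the $\ell_s$ are commuting classical Virasoro elements. It remains to show that $\sigma(\Theta)$ commutes with the fermions. Write $L=L_{-s}$, $a=a_s$ and $\psi=\psi_s$. By \eqref{weight},
\[
\br L{\br[\mu]L\psi}\equiv(\partial_{-s}a+\lambda a+a^2)\psi .
\]
Antisymmetrizing in $\lambda$ and $\mu$ gives $(\lambda-\mu)a\psi$. Likewise
\[
\br\LL{\br[\mu]L\psi}-\br[\mu]L{\br\LL\psi}\equiv(\partial+\tfrac32\lambda)(a\psi)-(\partial+\mu+\tfrac12\lambda)(a\psi)=(\lambda-\mu)a\psi .
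\]
Both results equal $\br[\lambda+\mu]{(\partial+2\lambda)L}\psi$ modulo $\hbar$. So $\Theta(L,L)$ and $\Theta(\LL,L)$ commute with $\psi$ modulo $\hbar$. Since $\Theta(\LL,\LL)=0$, this covers all pairs.
\end{proof}

\subsection{A vanishing theorem}

Let $R$ be the Lie conformal superalgebra of two commuting ghost systems with the constant terms omitted. We denote its generators by the same letters. Let $R^0$ be the subalgebra spanned by $\LL=L_++L_-$ and $J_\pm$. Let $R_1$ be the subalgebra spanned by $L_\pm$, and $R_1^0$ the one spanned by $\LL$.

By Lemma \ref{first}, a candidate makes $\cA_0(M)$ an $R$-module and $\cO(M)$ an $R_1$-module. These actions do not depend on the candidate. Fix an open set $W\subset M$, and let $\cA_0^W$ and $\cO^W$ be the submodules of sections vanishing over $W$. We consider four pairs $(R',\cV)$:
\[
(R,\cA_0^W),\qquad (R^0,\cA_0^W),\qquad (R_1,\cO^W),\qquad (R_1^0,\cO^W).
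\]
In each case, let $r\in\{1,2\}$ be the number of Virasoro generators of $R'$. Let $\fg$ be the annihilation algebra, spanned by the modes $y_{(k)}$ with $y\in R'$ and $k\ge0$. Let $\fj\subset\fg$ be spanned by the zero modes of the currents $J_s$ in $R'$, if there are any. Cochains on $\fg$ are continuous, that is, they vanish on modes of large index.

\begin{prop}\label{vanish}
In all four cases, $H^i(\fg,\fj;\cV)=0$ for $i>r$.
\end{prop}

\begin{proof}
By \eqref{wave} and \eqref{star}, the mode $L_{(k+1)}$ of a Virasoro generator lowers the degree by at least $k$ for $k\geq0$. The same holds for $J_{s(k)}$. The mode $L_{s(1)}$ acts on functions on $Z$ as the Euler field of $v_s$. The higher Virasoro modes and all modes of $J_s,b_s,c_s$ in $\fg$ are $C^\infty(Z)$-linear. Every element of $\fg$ acts as a derivation on products with $\cO$.

Omitting the $r$ Virasoro zero modes leaves a subalgebra $\fp$ of codimension $r$. The Hochschild--Serre spectral sequence of this subalgebra has
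\[
E_1^{k,l}=H^l\bigl(\fp,\fj;\mathrm{Hom}(\Lambda^k(\fg/\fp),\cV)\bigr),\qquad 0\le k\le r .
\]
The coefficients are sums of copies of $\cV$ on which the modes $L_{(1)}$ are shifted by constants. Moreover $\fp=\fj\ltimes\fp'$, where $\fp'$ is spanned by the remaining modes, and $\fj$ acts semisimply. It therefore suffices to show that $\fp'$ has no higher cohomology with these coefficients.

We use a chain of ideals in $\fp'$. At each step we show that the new modes have no higher cohomology on the invariants of the previous ones. Steps involving absent generators are skipped.

\emph{Step 1: the modes of $b_s,c_s$.} The module is the tensor product of the Fock space of $b_s^0,c_s^0$ with the invariants. The cochain complex is a Koszul complex and is exact in positive degrees.

\emph{Step 2: the modes $J_{s(k)}$, $k\ge1$.} On the invariants, these are modes of Heisenberg fields. The fields are $J_s-c_s^0b_s^0$, of level $n-1\neq0$, in the case of $R$, and $J_s$, of level $n$, in the case of $R^0$. The modes are locally nilpotent, so again a Fock space splits off. The Poincar\'e lemma for polynomial rings gives exactness.

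\emph{Step 3: the modes $L_{(k+1)}$, $k\ge1$.} A continuous cochain factors through the quotient by the modes with $k\ge k_0$, for some $k_0$, and takes values in their invariants. We may thus start from these invariants and adjoin one mode at a time, in order of decreasing $k$. We must show that each new mode $e=L_{s(k+1)}$ is surjective on the invariants of the previous ones. Put
\[
f=\frac{\partial^k\ell_s}{2\,(k+1)!\;\ell_s}\in\cO .
\]
Since $\pb{\ell_s}{\partial^k\ell_s}=(\partial+\lambda)^k(\partial+2\lambda)\ell_s$, the previous modes kill $f$ and $e(f)=1$. As $e$ is locally nilpotent, the finite sum
\[
\sum_{j\geq0}\frac{(-1)^j}{(j+1)!}\,f^{j+1}e^ju
\]
is an invariant preimage of an invariant $u$. For the generator $\LL$ we use the same $f$ with $s=+$.

\emph{Step 4: the modes $L_{(1)}$.} Let $e$ be $L_{s(1)}$ plus a constant. On the bundle of elements of bounded degree, $e$ is a covariant derivative along the Euler field of $v_s$. Each orbit of this field meets the hypersurface $|v_s|=1$ exactly once. Solve the linear differential equation $eu'=u$ with $u'=0$ on this hypersurface. The solution is smooth, and it vanishes over $W$ because the orbits lie in the fibers of $Z\to M$.

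Let $e'$ be a previous mode, so that $e'u=0$ and $[e,e']\in\mathbb Ce'$. The operator $e'$ is either $C^\infty(Z)$-linear or differentiates along the hypersurface. Hence $e'u'$ solves a homogeneous linear equation with zero initial data, and $e'u'=0$. Thus $e$ is surjective on the invariants. For $\LL$ we use the sum of the two Euler fields and the hypersurface $|v_+|=1$.
\end{proof}

\subsection{Corrections to all orders}

We recall some facts from \cite[Sections 2, 3, 5, 6]{BKV}, with the usual signs for odd elements. A \emph{basic} $k$-cochain of $R'$ is a conformally antilinear, skew map $\gamma$ from $R'^{\otimes k}$ to $\cV[\lambda_1,\dots,\lambda_k]$. These form a complex $\widetilde C$, isomorphic to the continuous cochain complex of $\fg$. The operator $\partial=\partial_{\cV}+\sum\lambda_i$ commutes with the differential $d$ and is injective in positive degrees. The \emph{reduced} complex is $\widetilde C/\partial\widetilde C$. Its $1$-cochains are the $\mathbb C[\partial]$-linear maps $R'\to\cV$. Its $2$-cochains are the sesquilinear skew maps $R'\otimes R'\to\cV[\lambda]$.

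Contraction with a zero mode sets $\lambda_1=0$, so it commutes with $\partial$. Let $\iota$ be contraction with $\LL_{(0)}$. This mode acts as $\partial$ on both $R'$ and $\cV$, so Cartan's formula reads
\begin{equation}\label{cartan}
d\iota+\iota d=\partial .
\end{equation}
Call a basic cochain \emph{special} if it is $\fj$-invariant and is killed by $\iota$ and by contraction with $\fj$.

\begin{lem}\label{special}
In each of the four cases, let $\gamma$ be a special $r$-cochain with $d\gamma\in\partial\widetilde C$. Then $\gamma\in d\beta+\partial\widetilde C$ for a special cochain $\beta$.
\end{lem}

\begin{proof}
Write $d\gamma=\partial\eta$. Injectivity of $\partial$ shows that $\eta$ is a cocycle relative to $\fj$. Together with \eqref{cartan}, it also gives $\iota\eta=\gamma$. By Proposition \ref{vanish}, $\eta=d\zeta$ for a relative cochain $\zeta$. Then $\gamma=\iota d\zeta=\partial\zeta-d\iota\zeta$, and $\beta=-\iota\zeta$ is special.
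\end{proof}

\begin{theorem}\label{ghosts}
Let $U,W\subset M$ be open, possibly empty, with $\overline W\subset U$. Any exact candidate over $U$ agrees over $W$ with an exact candidate over $M$.
\end{theorem}

\begin{proof}
Lemma \ref{first} gives a global candidate whose defect vanishes over $W$. Suppose that $\Theta$ is divisible by $\hbar^N$ with $N\ge1$, and let $\vartheta=\sigma(\hbar^{-N}\Theta)$. By the Jacobi identity, $\vartheta$ is a reduced $2$-cocycle of $R$ with values in $\cA_0^W$.

The cocycle $\vartheta$ preserves charges. It vanishes on $R^0\otimes R^0$, because $\LL$ and $J_\pm$ satisfy their relations exactly. It also vanishes at $\lambda=0$ when its first argument is $\LL$ or $J_s$, because $\LL_{(0)}=\partial$ and the charges are exact.

Complete $\LL,J_+,J_-$ to a $\mathbb C[\partial]$-basis of $R$ by $L_+,b_\pm,c_\pm$. Lift $\vartheta$ to a basic cochain $\gamma$ as follows. On $R^0\otimes R^0$ take zero. If the basis element $y$ lies in $R^0$ and the basis element $y'$ does not, take $\gamma_{\lambda_1,\lambda_2}(y,y')=\vartheta_{\lambda_1}(y,y')$ and extend by skew-symmetry. On the remaining pairs take the skew-symmetrization of this formula. Then $\gamma$ is special, and Lemma \ref{special} gives $\gamma\equiv d\beta$ with $\beta$ special.

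The restriction of $\beta$ to $R^0$ is a reduced cocycle. By Lemma \ref{special} for $R^0$, it is congruent to $du$ for some $u\in\cA_0^W$ of charge zero. Let $t:R\to\cA_0^W$ be the reduced class of $\beta-du$. It preserves charges, vanishes on $R^0$, and satisfies $dt=\vartheta$.

Subtract from each of $L_+,b_\pm,c_\pm$ a lift of its image under $t$, multiplied by $\hbar^N$, and redefine $L_-=\LL-L_+$. The result is a candidate, unchanged over $W$. Its defect is
\[
\Theta-\hbar^Ndt+O(\hbar^{N+1})+O(\hbar^{2N})=O(\hbar^{N+1}).
\]

It remains to start the induction. By Lemma \ref{first}, $\sigma(\Theta)$ is a reduced $2$-cocycle of $R_1$ with values in $\cO^W$. Apply the same argument to $R_1\supset R_1^0$ with $N=0$. The correction of $L_+$ now has central symbol. It therefore preserves \eqref{star} and the remaining relations modulo $\hbar$, and its bracket with itself is divisible by $\hbar$. The new defect is divisible by $\hbar$.

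The successive corrections converge $\hbar$-adically to an exact candidate.
\end{proof}

\section{Symmetries of the localized complex}\label{s:sym}

\begin{defn}
An \emph{adapted pair} consists of two commuting $N=2$ systems $(J_s,L_s,G_s,\bar G_s)$, with the currents $J_s$ of Section \ref{s:cdr}, such that $G_s,\bar G_s\in\hbar^{-1/2}\cA$ and
\[
L_++L_-=\LL,\qquad \sigma(\hbar^{1/2}G_s)=q_s^0,\qquad \sigma(\hbar^{1/2}\bar G_s)=b_s^0 .
\]
\end{defn}

By \eqref{n2}, an adapted pair has $L_s\in\hbar^{-1}\cA$ and $\sigma(\hbar L_s)=\ell_s$.

\subsection{Polynomial pairs}

\begin{ex}\label{cy}
On a Calabi--Yau manifold, the sections $T_\pm,J_\pm$ of \cite[Section 7.1]{EHKZ} generate two commuting $N=2$ algebras of central charge $3n$, by \cite{H1}. The sum $T_++T_-$ is the $N=1$ vector of \cite{BHS}.

In holomorphic coordinates where the holomorphic volume form is constant, so is $\det g$. In these coordinates their currents are constant multiples of the number currents \eqref{lattice} of the coordinate components of $\psi_\pm$. Passing to an $SU(n)$-frame uses a matrix of constant determinant, so these are our $J_\pm$ up to normalization. For $n=3$, their $X_\pm,\bar X_\pm$ agree with ours in the same sense.

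Their formulas for $T_+\pm T_-$ give
\[
\sigma(\hbar^{-1/2}T_s)=\sqrt2\,\kappa_s\,g(\psi_s,v_s)=q_s^0+b_s^0 .
\]
The components of $T_s/\hbar$ of charge $\pm1$ therefore define an adapted pair. We call it the \emph{standard pair}.
\end{ex}

\begin{prop}\label{rigid}
If the stress tensors of an adapted pair are polynomial in $v_\pm$, then $\tau=0$ and \eqref{star} holds.
\end{prop}

\begin{proof}
In a local frame put $e(\lambda)=\sigma\br{L_-}{\psi_+}+\varpi(v_-)\psi_+$. Its coefficients are polynomial of conformal weight at most $\frac32$. They are therefore at most linear in $v_\pm$, and the linear part is also linear in the fermions. Since $L_-$ commutes with $G_++\bar G_+$, equation \eqref{av} gives $g(v_+,e(\lambda))=0$. Comparing terms in $v_\pm$, we find that $e$ is independent of $\lambda$ and $v_-$, and is linear in $v_+$.

The element $L_-$ has charge zero for both currents. Hence $e=B(v_+)\psi_+$, and both $B(v)$ and $\varpi(v)$ commute with the almost complex structure. The matrix $B(v)$ is skew, because $L_-$ preserves the fermion bracket. Together with $g(v,B(v)\psi_+)=0$, this makes $B$ a $3$-form all of whose contractions have type $(1,1)$. Such a form is zero.

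Thus $\sigma\br{L_-}{\psi_+}=-\varpi(v_-)\psi_+$ with $\varpi$ valued in $\mathfrak u(n)$. By Lemma \ref{odake}, $L_-$ commutes with $X_+$, which forces $\varpi$ to be traceless. So $\tau=0$ and $a_+=-\varpi(v_-)$. Exchanging the sectors completes the proof.
\end{proof}

\subsection{The Odake algebras}

We can now prove the main result.

\begin{theorem}\label{main}
Let $M$ be a manifold of dimension $2n\ge4$ with an $SU(n)$-structure of arbitrary intrinsic torsion.
\begin{enumerate}
\item There is an adapted pair over $M$. The sections $(J_s,L_s,G_s,\bar G_s,X_s,\bar X_s)$, $s=\pm$, generate a copy of $\Od_n\otimes\Od_n$ in $\cA(M)[\hbar^{-1/2}]$.
\item If the structure is Calabi--Yau near a closed set $K\subset M$, the pair can be chosen to equal the standard pair near $K$.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose open sets with $K\subset W\subset\overline W\subset U$ and $\tau=0$ on $U$. For the first statement alone, all three sets may be taken empty.

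Apply Lemma \ref{converse} to each sector of the standard pair over $U$. This gives ghost systems $(J_s,L_s,b_s,c_s)$ with $\bar G_s=\hbar^{-1/2}b_s$ and $G_s=\hbar^{1/2}Q_s$. By the last statement of that lemma, $c_+$ commutes with the $N=2$ system of the minus sector, and $c_-$ with that of the plus sector. Applying the statement once more shows that $c_+$ commutes with $c_-$. Condition \eqref{star} holds by Proposition \ref{rigid}. We thus have an exact candidate over $U$.

Theorem \ref{ghosts} gives an exact candidate over $M$ that agrees with it over $W$. Define $Q_s$ by \eqref{Q} and set
\[
G_s=\hbar^{1/2}Q_s,\qquad \bar G_s=\hbar^{-1/2}b_s .
\]
By Lemma \ref{grs} we obtain two commuting $N=2$ systems. Only the first term of \eqref{Q} has a pole in $\hbar$, so $\sigma(\hbar Q_s)=c_s^0\ell_s=q_s^0$. The pair is therefore adapted, and it is standard over $W$.

By Lemma \ref{odake}, each sector together with $X_s,\bar X_s$ generates $\Od_n$. The opposite sector commutes with $J_s$, and hence with $X_s$ and $\bar X_s$. The resulting homomorphism from $\Od_n\otimes\Od_n$ is injective, since that algebra is simple.
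\end{proof}

For $n=3$ and $K=M$, the generators are those of \cite[Theorem 7.1]{EHKZ}.

\begin{cor}
The localized chiral de Rham complex contains two commuting Odake algebras whose stress tensors have the symbols $\pm g(v_\pm,v_\pm)$ in each of the following cases:
\begin{enumerate}
\item $(M,g)$ is any Riemannian spin manifold of dimension six;
\item $g$ is any Hermitian metric on an almost complex manifold of real dimension at least four with vanishing integral first Chern class.
\end{enumerate}
\end{cor}

\begin{proof}
In the first case the positive spinor bundle has real rank $8>6$, so it has a unit section. Its stabilizer in $\mathrm{Spin}(6)=SU(4)$ is $SU(3)$, which gives an $SU(3)$-structure with metric $g$. In the second case, choose a unit section of the canonical bundle.
\end{proof}

\section{Discussion}\label{s:disc}

For adapted pairs, the Calabi--Yau condition governs regularity and not existence. Such pairs exist for every $SU(n)$-structure by Theorem \ref{main}, and Proposition \ref{rigid} shows that they can be polynomial only when the torsion vanishes. The new cases include K\"ahler metrics on Calabi--Yau manifolds that are not Ricci-flat, and manifolds such as $S^6$ that have no K\"ahler metric at all.

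The result has three limitations. First, the generators are formal series in $\hbar$, and we make no claim about their convergence or uniqueness. Second, only their leading terms are prescribed by the sigma model, since the fermions are coupled to the connections $a_\pm$, which depend on the velocities. Third, in the presence of torsion the sum of the four supercurrents is not the $N=1$ vector of CDR, although $L_++L_-=\LL$. This last point cannot be improved for adapted pairs. Otherwise the supercurrents would be the charge components of a polynomial section, and Proposition \ref{rigid} would give $\tau=0$.

The main geometric input was the transitivity of $SU(n)$ on the unit sphere. The groups $G_2$ and $\mathrm{Spin}(7)$ share this property, so one may ask for a similar theorem for the Shatashvili--Vafa algebras. This would need a replacement for Lemma \ref{grs}, and we leave it open.

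\begin{thebibliography}{99}
\bibitem{ADG} L.~\'Alvarez-C\'onsul, A.~De Arriba de La Hera, M.~Garcia-Fernandez, \emph{Chiral de Rham complex and the Hull--Strominger system}, preprint (2023).
\bibitem{AKM} T.~Arakawa, T.~Kuwabara, F.~Malikov, \emph{Localization of affine W-algebras}, arXiv:1112.0089.
\bibitem{BKV} B.~Bakalov, V.~G.~Kac, A.~A.~Voronov, \emph{Cohomology of conformal algebras}, Commun. Math. Phys. 200 (1999), arXiv:math/9803022.
\bibitem{BHS} D.~Ben-Zvi, R.~Heluani, M.~Szczesny, \emph{Supersymmetry of the chiral de Rham complex}, Compos. Math. 144 (2008), arXiv:math/0601532.
\bibitem{BLNW} M.~Bershadsky, W.~Lerche, D.~Nemeschansky, N.~P.~Warner, \emph{Extended $N=2$ superconformal structure of gravity and W-gravity coupled to matter}, Nucl. Phys. B401 (1993).
\bibitem{DGG} A.~De Arriba de La Hera, M.~Galdeano, M.~Garcia-Fernandez, \emph{$G_2$-structures with torsion and the deformed Shatashvili--Vafa vertex algebra}, arXiv:2502.02769.
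\bibitem{EHKZ} J.~Ekstrand, R.~Heluani, J.~K\"all\'en, M.~Zabzine, \emph{Chiral de Rham complex on Riemannian manifolds and special holonomy}, arXiv:1003.4388.
\bibitem{GS} B.~Gato-Rivera, A.~M.~Semikhatov, \emph{$d\le1\cup d\ge25$ and W constraints from BRST invariance in the $c\neq3$ topological algebra}, Phys. Lett. B293 (1992).
\bibitem{GoS} P.~Goddard, A.~Schwimmer, \emph{Factoring out free fermions and superconformal algebras}, Phys. Lett. B214 (1988).
\bibitem{GK} M.~Gorelik, V.~G.~Kac, \emph{On simplicity of vacuum modules}, Adv. Math. 211 (2007), arXiv:math-ph/0606002.
\bibitem{H1} R.~Heluani, \emph{Supersymmetry of the chiral de Rham complex II: Commuting sectors}, arXiv:0806.1021.
\bibitem{H2} R.~Heluani, \emph{Recent advances and open questions on the susy structure of the chiral de Rham complex}, arXiv:1702.02205.
\bibitem{HZ} R.~Heluani, M.~Zabzine, \emph{Superconformal structures on generalized Calabi--Yau metric manifolds}, arXiv:1006.2773.
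\bibitem{Kac} V.~G.~Kac, \emph{Vertex algebras for beginners}, 2nd ed., Amer. Math. Soc., 1998.
\bibitem{MSV} F.~Malikov, V.~Schechtman, A.~Vaintrob, \emph{Chiral de Rham complex}, Commun. Math. Phys. 204 (1999), arXiv:math/9803041.
\bibitem{Od} S.~Odake, \emph{Extension of $N=2$ superconformal algebra and Calabi--Yau compactification}, Mod. Phys. Lett. A4 (1989).
\bibitem{PS} J.~Polchinski, A.~Strominger, \emph{Effective string theory}, Phys. Rev. Lett. 67 (1991).
\bibitem{RD} L.~O.~Rodr\'iguez D\'iaz, \emph{$G_2$ holonomy manifolds are superconformal}, arXiv:1606.09534.
\end{thebibliography}

\end{document}
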